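# Exactly fair assortment planning in near-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Golrezaei and Susan gave an FPTAS for fair assortment planning under the multinomial logit (MNL) model. It runs the ellipsoid method with an oracle that costs $O(n^6K^4/\varepsilon^2)$ per call. We give an FPTAS whose total time is near-linear in the number $n$ of items. It meets the fairness constraints exactly and also handles any fixed number of logit segments. A second algorithm reduces the dependence on $\varepsilon$ under MNL from $\varepsilon^{-2}$ to $\varepsilon^{-1}$, up to logarithms. For visibility fairness with equal prices it achieves $\varepsilon^{-1/2}$, and this exponent is optimal under the Strong Exponential Time Hypothesis (SETH).

## 1. The problem and previous results

There are $n$ items and $m$ customer segments. Segment $g$ has probability $\lambda_g$, no-purchase weight $w_{g0}>0$ and item weights $w_{gi}\ge0$. An *assortment* is a set $S\subseteq[n]$ with $|S|\le K$, where $K\le n$. For $i\in S$, put

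$$D_g(S)=w_{g0}+\sum_{l\in S}w_{gl},\qquad \pi_i(S)=\sum_g\frac{\lambda_gw_{gi}}{D_g(S)},\qquad O_i(S)=a_i\pi_i(S)+b_i.$$

For $i\notin S$, the *outcome* $O_i(S)$ is zero. The revenue is $R(S)=\sum_{i\in S}r_i\pi_i(S)$. All $a_i,b_i,r_i$ are nonnegative.

A *plan* $p$ assigns nonnegative numbers to assortments. Write $|p|=\sum_Sp(S)$ for its mass, and extend $O_i$ and $R$ linearly to plans. Given $\delta\ge0$, a plan is *fair* if

$$|p|\le1\quad\text{and}\quad O_i(p)-O_j(p)\le\delta\quad\text{for all }i,j.$$

Unused probability goes to the empty set. Problem FAIR asks for a fair plan of maximum revenue, denoted OPT. The case $m=1$ is the problem of [1].

**Encoding.** Let $N$ be the input length, and assume $1/\varepsilon$ is an integer. Rescale each segment so that its weights are integers. Let $B\ge\log_2(2n)$ bound the bit length of each resulting input number. Then $B\le N^{O(1)}$ always, and $B=O(\log n)$ for data of fixed precision.

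**Previous results.** The best result I know for FAIR is that of Chen, Golrezaei and Susan [1], for $m=1$. They solve the case $b=0$ exactly and give an FPTAS in general. The FPTAS uses at most $n(n-1)+1$ assortments. It rests on the *pricing problem*

$$\max_{|S|\le K}f(S),\qquad f(S)=\frac{A(S)}{1+w(S)}-c(S). \tag{P}$$

Here $A_i,w_i\ge0$, the costs $c_i$ have arbitrary signs, and $x(S)$ means $\sum_{i\in S}x_i$. They approximate (P) in $O(n^6K^4/\varepsilon^2)$ operations and state a bound of $O(n^{12}\log n)$ calls. They prove NP-hardness for (P), but not for FAIR itself.

Other work treats special cases of (P) or different constraints:

- As surveyed in [1], Kunnumkal, Rusmevichientong and Topaloglu [2] give a PTAS for (P) with positive costs and no cardinality bound. Lu, Şahin and Wang [3], who study minimum exposure, give an FPTAS for nonpositive costs.
- Barré et al. [4] study minimum visibility over a finite stream of customers.
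- Deng, Li and Liu [5] give an FPTAS with $O(n)$ assortments for balanced market shares under MNL.
- Désir, Goyal and Zhang [6] give an FPTAS for a fixed number of segments, without fairness constraints.

## 2. New results

All our algorithms are deterministic.

**Theorem 1 (near-linear time).** For every fixed $m$, a fair plan with revenue at least $(1-\varepsilon)\mathrm{OPT}$ can be computed in

$$n\cdot(B/\varepsilon)^{O(1)}$$

bit operations, for every $K$ and every $\delta\ge0$.

The plan is output as a sequence of insertions and deletions, with rational probabilities attached to the sets reached. Writing every set in full costs a further factor of at most $K$.

**Theorem 2 (dependence on accuracy).** Let $m=1$, and let $\tilde O$ hide logarithms of $K$ and $1/\varepsilon$.

1. Problem (P) can be $(1-\varepsilon)$-approximated in $\tilde O(n^{5/2}K^{3/2}/\varepsilon)$ arithmetic operations. If $A_i=rw_i$ for all $i$, then $O(n^{7/2}K^4/\sqrt\varepsilon)$ operations suffice.
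2. FAIR can be $(1-\varepsilon)$-approximated in time $N^{O(1)}\tilde O(\varepsilon^{-1})$. If $a=0$ and all $r_i$ are equal, the time is $N^{O(1)}\tilde O(\varepsilon^{-1/2})$.
3. These plans use at most $n$ nonempty assortments. Some instances require $n$.

**Theorem 3 (limits).** Let $m=1$ and $\delta=0$.

1. FAIR is NP-hard even when $a_i=0$ and $b_i=r_i=1$ for all $i$. Under SETH, this case has no approximation scheme with time $N^{O(1)}\varepsilon^{-1/2+\beta}$ for any constant $\beta>0$.
2. If fairness is imposed for two outcome functions at once, it is NP-hard to decide whether the optimal revenue is positive.

Footnote 1 of [1] asserts that its results extend to several simultaneous outcome functions. With the item-dependent coefficients that the model allows, Theorem 3(2) rules this out unless P = NP.

Theorems 1 and 2 use different algorithms. The exponent in Theorem 1 is $O(m^2)$ and is large even for $m=1$. The general bound in Theorem 2(1) improves on [1] in each of $n$, $K$ and $\varepsilon$. For unequal prices, the gap between $\varepsilon^{-1/2}$ and $\varepsilon^{-1}$ remains open.

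**Ideas used from elsewhere.** Rounding items into types is standard [7]. Guessing logit denominators appears in [6], reweighting by them appears in [5], and our cyclic windows are a variant of systematic sampling [8]. Grids of spacing $\sqrt\varepsilon$ for convex and quadratic functions go back to Dudley [9] and Vavasis [10]. The reduction from FAIR to (P) is from [1], and Theorem 3(1) adapts the Partition gadget used there. The main new steps are the exact repair of fairness in Section 3.2 and the treatment of (P) in Section 4.

## 3. Proof of Theorem 1

We first find an approximately fair plan using a linear program of size $(B/\varepsilon)^{O(1)}$. We then repair the errors using $O(\varepsilon)$ additional mass.

### 3.1 Approximate outcomes

**Lemma 4.** Let $1/\theta$ be a positive integer, and put $\Gamma=1+\theta$. Each of the following tasks takes $n(B/\theta)^{O(1)}$ bit operations, including exact evaluation of all outcomes of the plan found.

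**(a)** Find $t\ge0$ and a plan $p$ with $|p|\le1$, $R(p)\ge\mathrm{OPT}/\Gamma^4$, and $t/\Gamma^4\le O_i(p)\le t+\delta$ for all $i$.

**(b)** Given $U\subseteq[n]$ and rationals $s,\mu>0$, suppose some plan on subsets of $U$, of mass at most $\mu$, gives each item of $U$ outcome exactly $s$. Find a plan on subsets of $U$, of mass at most $\mu$, that gives each item of $U$ an outcome in $[s/\Gamma^4,s]$. Here $B$ must also bound the bit lengths of $s$ and $\mu$.

*Proof.* Put $\eta=\theta/16$ and $\gamma=1+\eta$, so that $e^{8\eta}\le\Gamma$. Write $x\approx_c y$ if $e^{-c\eta}y\le x\le e^{c\eta}y$. This relation is preserved by nonnegative sums. The subscripts add under products, quotients and composition.

**Types.** Classify each of the parameters $w_{1i},\dots,w_{mi},r_i,a_i,b_i$ as zero or by the interval $[\gamma^l,\gamma^{l+1})$ containing it. Items with the same classification form a *type*. There are $T\le O(B/\eta)^{m+3}$ nonempty types. Let type $j$ have $n_j$ items, and let $\bar w_{gj},\bar r_j,\bar a_j,\bar b_j$ be the parameters of one of them.

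**Columns.** A count $k_j\le n_j$ is *allowed* if it is $0$ or $\lceil\gamma^l\rceil$ for an integer $l\ge0$. Rounding an integer down to an allowed count loses a factor of at most $\gamma$. Put

$$\nu=\max\{1,\lfloor\eta K/(4T^2)\rfloor\},\qquad\text{so that}\qquad K/\nu\le8T^2/\eta.$$

Let $E=(E_1,\dots,E_m)$ range over vectors of powers of $\gamma$ in $[1,\gamma(n+1)2^B]$, and put $u_g=\eta E_g/T$. A *column* is a pair $(E,k)$, where $k$ is a vector of allowed counts satisfying

$$\sum_j\lceil k_j/\nu\rceil\le K/\nu, \tag{1}$$

$$(1-2\eta)E_g\le w_{g0}+u_g\sum_j\lfloor k_j\bar w_{gj}/u_g\rfloor\le E_g\quad\text{for all }g. \tag{2}$$

Write $\hat D_g(k)=w_{g0}+\sum_jk_j\bar w_{gj}$. The middle expression in (2) lies in $[\hat D_g(k)-\eta E_g,\ \hat D_g(k)]$.

Put $\bar\pi_j(E)=\sum_g\lambda_g\bar w_{gj}/E_g$. For a nonnegative weighting $z$ of columns, with total mass $|z|$, define

$$\bar O_j(z)=\sum_{E,k}z(E,k)\frac{k_j}{n_j}\big(\bar a_j\bar\pi_j(E)+\bar b_j\big),\qquad \bar R(z)=\sum_{E,k}z(E,k)\sum_jk_j\bar r_j\bar\pi_j(E).$$

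If $D_g(S)\approx_4E_g$ for all $g$, then every $i\in S$ of type $j$ satisfies

$$O_i(S)\approx_6\bar a_j\bar\pi_j(E)+\bar b_j,\qquad r_i\pi_i(S)\approx_6\bar r_j\bar\pi_j(E). \tag{3}$$

**From plans to columns.** We claim that every plan $p$ yields a weighting $z$ with

$$|z|=|p|,\qquad \bar R(z)\approx_8R(p),\qquad \bar O_j(z)\approx_8\frac1{n_j}\sum_{i\text{ of type }j}O_i(p). \tag{4}$$

Start with the type counts of an assortment $S$. If $\nu>1$ and $|S|>K-T\nu$, subtract $T\nu$ from a largest count. That count is at least $K/(2T)$, while $T\nu\le\eta K/(4T)$, so it loses at most an $\eta/2$ fraction. Now (1) holds, because either $\nu=1$ or the counts sum to at most $K-T\nu$.

Round the counts down to allowed counts $k_j$. Each $k_j$ is $\approx_2$ the original count, so $\hat D_g(k)\approx_3D_g(S)$. Let $E_g$ be the least power of $\gamma$ that is at least $\hat D_g(k)$. Then (2) holds and $D_g(S)\approx_4E_g$. Move the mass $p(S)$ to $(E,k)$. Now (3) gives (4).

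**From columns to plans.** Conversely, every weighting $z$ can be *expanded* into a plan $p$ with

$$|p|\le|z|,\qquad R(p)\approx_8\bar R(z),\qquad O_i(p)\approx_8\bar O_j(z)\ \text{ for each }i\text{ of type }j. \tag{5}$$

Fix a column of positive weight, and order each type cyclically. For $\xi\in[0,1)$, let $S(\xi)$ contain, from each type $j$, the $k_j$ consecutive items starting at position $\lfloor\xi n_j\rfloor$.

By (1), $S(\xi)$ is an assortment. By (2), $(1-2\eta)E_g\le\hat D_g(k)\le(1+\eta)E_g$. Hence $D_g(S(\xi))\approx_4E_g$, and (3) applies. Each item of type $j$ is present for a $k_j/n_j$ fraction of the values $\xi$.

The multiples of the numbers $1/n_j$ cut $[0,1)$ into at most $n$ intervals, each of length at least $n^{-2}$. The set $S(\xi)$ is constant on each interval. Give it mass $z(E,k)$ times the interval's length. Sweeping $\xi$ lists all these sets using $O(n)$ insertions and deletions.

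To keep numbers short, round the mass of each listed set $S$ down to an integer multiple of $2^{-Q}\prod_gD_g(S)$. Here $Q$ is the least nonnegative integer with

$$2^{-Q}\big((n+1)2^B\big)^m\le\frac{\eta z_{\min}}{2n^2},$$

and $z_{\min}$ is the least positive column weight. Each mass loses at most an $\eta/2$ fraction, which proves (5).

After rounding, all $p(S)$ and $p(S)/D_g(S)$ are multiples of $2^{-Q}$. Maintain their running sums during the sweep, and read these sums whenever an item enters or leaves. This gives $\sum_{S\ni i}p(S)$ and $\sum_{S\ni i}p(S)/D_g(S)$, and hence the exact $O_i(p)$, for all $i$. After sorting the breakpoints, each column takes $O(n)$ operations on numbers whose length is polynomial in $B$, $Q$ and the bit length of $z$.

**Optimizing over columns.** For each $E$, build a layered directed graph. A node in layer $j$ records the partial sums, over the first $j$ types, of the $m+1$ integer sums in (1) and (2). These are bounded by $8T^2/\eta$ and $T/\eta$, respectively. An arc chooses the next allowed count. The sinks are the nodes of layer $T$ that satisfy (1) and (2).

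Columns correspond to source-to-sink paths, and $|z|$, $\bar O_j(z)$ and $\bar R(z)$ are linear in the arc flows. A linear program in these quantities therefore has a flow formulation of encoding length $(B/\theta)^{O(1)}$. Solve it in polynomial time and decompose the flow into paths. This gives $(B/\theta)^{O(1)}$ columns, with weights of bit length $(B/\theta)^{O(1)}$. Classifying the items and expanding these columns takes $n(B/\theta)^{O(1)}$ time.

**Task (a).** Maximize $\bar R(z)$ over $z\ge0$ and $t\ge0$, subject to

$$|z|\le1,\qquad t/\Gamma\le\bar O_j(z)\le\Gamma(t+\delta)\quad\text{for all }j.$$

Apply (4) to an optimal plan, taking $t$ to be its least outcome. This shows that the value is at least $\mathrm{OPT}/\Gamma$. Take an optimal $(z,t)$ and expand $z/\Gamma^2$. The required bounds follow from (5).

**Task (b).** Use only the items of $U$. By (4), the system $|z|\le\mu$, $s/\Gamma\le\bar O_j(z)\le\Gamma s$ is feasible. Find a solution and expand $z/\Gamma^2$. ∎

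### 3.2 Exact repair

Removing items from an assortment never lowers the outcome of a remaining item. This has the following consequence.

**Lemma 5.** Suppose $|p|\le1$ and $O_i(p)\ge t_0\ge0$ for all $i\in U$. Then some plan on subsets of $U$, of mass at most $1$, gives every item of $U$ outcome exactly $t_0$.

*Proof.* Let $C$ be the convex hull of the vectors $(O_i(S))_{i\in U}$ over assortments $S\subseteq U$. It contains $0$. For any $c\in\mathbb R^U$, let $U^+=\{i:c_i>0\}$. Then

$$t_0\sum_{i\in U}c_i\le\sum_{i\in U^+}c_iO_i(p)\le\sum_Sp(S)\sum_{i\in U}c_iO_i(S\cap U^+)\le\max_{o\in C}c\cdot o.$$

So no hyperplane strictly separates $t_0\mathbf 1$ from $C$, and hence $t_0\mathbf 1\in C$. ∎

*Proof of Theorem 1.* Apply Lemma 4(a) with $\theta=\varepsilon/20$ to obtain $p_0$ and $t$. Put

$$\kappa=(1+\theta)^4-1\le\varepsilon/4,\qquad t_0=t/(1+\kappa).$$

All outcomes of $p_0$ lie in $[t_0,t+\delta]$. If $t=0$, return $p_0$.

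Otherwise, define the *deficit* of item $i$ under the current plan $p$ as $d_i=\max\{0,t-O_i(p)\}$. Start from $p=p_0$. We maintain that, before round $l=0,1,\dots$, every deficit is at most

$$\Delta_l=(3/4)^l\kappa t_0.$$

In round $l$, let $U=\{i:d_i\ge\Delta_l/2\}$. Apply Lemma 5 to $p_0$ and scale the resulting plan. This shows that the hypothesis of Lemma 4(b) holds with $s=\Delta_l/2$ and $\mu=\Delta_l/(2t_0)$. If $U\neq\emptyset$, run Lemma 4(b) with accuracy parameter $1/8$, and add the resulting plan to $p$.

Since $(9/8)^4<2$, each item of $U$ gains between $\Delta_l/4$ and $\Delta_l/2$. No other outcome changes. Thus no item of $U$ passes $t$, and all deficits are now at most $\Delta_{l+1}$. The mass added over all rounds is at most

$$\sum_{l\ge0}\frac\kappa2(3/4)^l=2\kappa.$$

After $O(\log(2n))$ rounds, every deficit is at most $\kappa t_0/n$. We have $O_i(\{i\})\ge O_i(p_0)\ge t_0$. For each $i$, add mass $d_i/O_i(\{i\})$ on the singleton $\{i\}$. This removes all deficits exactly and adds mass at most $\kappa$.

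All outcomes now lie in $[t,t+\delta]$, and the total mass is at most $1+3\kappa$. Divide the plan by $1+3\kappa$. The result is fair, and its revenue is at least

$$\frac{\mathrm{OPT}}{(1+\kappa)(1+3\kappa)}\ge(1-4\kappa)\mathrm{OPT}\ge(1-\varepsilon)\mathrm{OPT}.$$

We made $O(B)$ calls to Lemma 4. The numbers $t$ and $\Delta_l$, and all outcomes, have $(B/\varepsilon)^{O(1)}$ bits. This gives the stated running time. ∎

## 4. Proof of Theorem 2

In this section $m=1$, and the no-purchase weight is normalized to $1$.

Let $V^*$ be the optimum of (P), and put $V_1=\max\{0,\max_if(\{i\})\}$. Since $f(S)\le\sum_{i\in S}f(\{i\})$,

$$V_1\le V^*\le KV_1.$$

If $V_1=0$, return the empty set. The best assortment of total weight zero can be found by sorting, and we keep it as a candidate. We may therefore assume that an optimal assortment $S^*$ has weight $W>0$. Put $D=1+W$. Let $h$ be a heaviest item of $S^*$, and let $X^*=S^*\setminus\{h\}$.

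### 4.1 Bounding cancellation

Revenue and cost may both be much larger than $V^*$. Optimality limits how much they cancel.

**Lemma 6.** We have

$$V^*\ge\frac1{D^2}\sum_{i\in S^*}A_i(W-w_i)\qquad\text{and}\qquad\sum_{i\in X^*}|c_i|\le\frac{3V^*D}{W}.$$

*Proof.* For $j\in S^*$, the inequality $f(S^*)\ge f(S^*\setminus\{j\})$ gives

$$\frac{A_j}D-c_j\ge A(S^*\setminus\{j\})\Big(\frac1{D-w_j}-\frac1D\Big)\ge\frac{A(S^*\setminus\{j\})\,w_j}{D^2}\ge0. \tag{6}$$

Summing over $j$ proves the first claim.

Every $i\in X^*$ has $w_i\le W/2$, so the first claim gives $V^*\ge A(X^*)W/(2D^2)$. By (6), the positive costs in $X^*$ sum to at most $A(X^*)/D\le2V^*D/W$. The items of $X^*$ with negative cost form an assortment, so their absolute costs sum to at most $V^*\le V^*D/W$. ∎

### 4.2 A dynamic program with square-root dependence on the error

**Lemma 7.** Let $I$ be $[0,1]$ or $[-1,1]$. Suppose each item has numbers $\ell_i\in\mathbb R$ and $s_i\in I$, and suppose $-M\le\varphi''\le0$ on $(K+1)I$. Call $X$ *tame* if $|X|\le K$ and $s(X')\in I$ for all $X'\subseteq X$. For $\zeta>0$, we can find $P$ with $|P|\le K$ and

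$$\ell(P)+\varphi(s(P))\ge\max_{X\text{ tame}}\big[\ell(X)+\varphi(s(X))\big]-\zeta,$$

using $O\big(nK(1+\sqrt{MKn/\zeta})\big)$ arithmetic operations and evaluations of $\varphi$.

*Proof.* Put $H=\max\{1,\lceil\sqrt{MKn/\zeta}\,\rceil\}$. For $\sigma\in I$, let $F(P,\sigma)=\ell(P)+\varphi(s(P)+\sigma)$. If $s(P)\le s(P')$ and $\sigma\le\sigma'$, integrating $-\varphi''$ twice gives

$$0\le[F(P',\sigma)-F(P,\sigma)]-[F(P',\sigma')-F(P,\sigma')]\le M\,(s(P')-s(P))(\sigma'-\sigma). \tag{7}$$

**Pruning.** Let $P_1,\dots,P_L$ be sets of size at most $K$, sorted by increasing $s$. We show how to keep at most $4H$ of them, in time $O(L+H)$, so that $\max_PF(P,\sigma)$ drops by at most $\zeta/n$ for every $\sigma\in I$.

Take the grid $\sigma_0>\dots>\sigma_J$ of spacing $1/H$ on $I$, so $J\le2H$. Let $i(\sigma)$ be the least index maximizing $F(P_i,\sigma)$. By the left inequality in (7), $i(\sigma)$ is nonincreasing in $\sigma$, and the matrix $(F(P_i,\sigma_e))_{e,i}$ is totally monotone. The SMAWK algorithm [11] finds all leftmost row maxima of a totally monotone matrix in time linear in its number of rows plus columns. It therefore finds all $i(\sigma_e)$ in time $O(L+H)$.

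For each $e<J$, group the sets with indices from $i(\sigma_e)$ to $i(\sigma_{e+1})$ by the value of $\lfloor Hs(P)/K\rfloor$. From each group, keep one maximizer of $F(\cdot,\sigma_e)$. Consecutive index ranges share only an endpoint, and $|s(P)|\le K$. So we keep at most $J+2H\le4H$ sets.

For $\sigma\in[\sigma_{e+1},\sigma_e]$, the maximizer $P_{i(\sigma)}$ belongs to one of the groups for $e$. The set kept from that group is at least as good at $\sigma_e$. By (7), it is worse at $\sigma$ by at most $M(K/H)(1/H)\le\zeta/n$.

**Recursion.** Maintain sorted lists $\mathcal L_{i,k}$ of $k$-element subsets of $[i]$, for $k\le K$, starting with $\mathcal L_{0,0}=\{\emptyset\}$. To form $\mathcal L_{i,k}$, merge $\mathcal L_{i-1,k}$ with $\{P\cup\{i\}:P\in\mathcal L_{i-1,k-1}\}$, and prune. The total time is $O(nKH)$.

Fix a tame $X$. Each $s(X\setminus[i])$ lies in $I$. By induction on $i$, the list $\mathcal L_{i,|X\cap[i]|}$ therefore contains a set $P$ with

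$$F\big(P,s(X\setminus[i])\big)+\ell(X\setminus[i])\ge\ell(X)+\varphi(s(X))-i\zeta/n.$$

Return a maximizer of $F(\cdot,0)$ over the final lists. ∎

### 4.3 General prices

We construct a test for a threshold $v>0$. It either fails or returns an assortment with $f\ge v$. It must succeed whenever

$$(1+\varepsilon)v\le V^*\le4v. \tag{8}$$

Enumerate the item $h$ and a number $Y=2^kw_h$ with $0\le k\le\lceil\log_2K\rceil$. For the correct guess, $W\le Y<2W$. Put

$$C=\frac{24v(1+Y)}Y,\qquad s_i=\frac12\Big(\frac{c_i}C+\frac{w_i}Y\Big),\qquad q_i=\frac12\Big(\frac{c_i}C-\frac{w_i}Y\Big).$$

Assume (8) and the correct guess. Lemma 6 gives $\sum_{i\in X^*}|c_i|\le C$, and also $w(X^*)\le Y$. Hence $|s(X')|\le1$ and $|q(X')|\le1$ for all $X'\subseteq X^*$.

For $X\subseteq[n]\setminus\{h\}$, define

$$G(X)=\frac{(1+w_h+w(X))\,(f(X\cup\{h\})-v)}{CY}.$$

The numerator equals $A_h+A(X)-(c_h+v+c(X))(1+w_h+w(X))$. Its only nonlinear term is

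$$-c(X)w(X)=-CY\big(s(X)^2-q(X)^2\big).$$

Thus, for explicitly computable numbers $\ell_0$ and $\ell_i$,

$$G(X)=\ell_0+\ell(X)-s(X)^2+q(X)^2.$$

Moreover, since $1+Y\le2D$,

$$G(X^*)=\frac{D(V^*-v)}{24v(1+Y)}\ge\frac\varepsilon{48}.$$

Enumerate $\tau$ on a rational grid in $[-1,1]$ with $O(\varepsilon^{-1/2})$ points and spacing at most $\sqrt\varepsilon/10$. The function

$$G_\tau(X)=G(X)-(q(X)-\tau)^2$$

is an affine function minus $s(X)^2$. Maximize it using Lemma 7 on the items $i\ne h$ with $|s_i|\le1$. Use cardinality bound $K-1$, $I=[-1,1]$, $\varphi(s)=-s^2$ and $\zeta=\varepsilon/100$.

The set $X^*$ is tame. For the grid point nearest $q(X^*)$, the returned set $P$ therefore satisfies

$$G(P)\ge G_\tau(P)\ge\frac\varepsilon{48}-\frac\varepsilon{100}-\frac\varepsilon{100}>0.$$

Hence $f(P\cup\{h\})>v$. The test evaluates $f$ on all its candidates and returns one of value at least $v$, if there is one. It costs $O(n^{5/2}K^{3/2}\varepsilon^{-1}\log(2K))$ operations.

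For each $V=2^kV_1\le KV_1$ with $k\ge0$, run the test at $V/2$. Then bisect $[V/2,2V]$ until the interval has length at most $\varepsilon V/2$, raising the lower end on success and lowering the upper end on failure. Return the best set found overall.

For one of these scales, $V\le V^*<2V$. At that scale the test succeeds at $V/2$, and failure at $v$ implies $V^*<(1+\varepsilon)v$. We thus find a set of value at least $V^*/(1+\varepsilon)^2$. Replacing $\varepsilon$ by $\varepsilon/2$ proves the first bound in Theorem 2(1).

### 4.4 Equal prices

Suppose $A_i=rw_i$. Enumerate $h$ and the largest weight $\omega$ in $X^*$, taking $\omega=0$ if $X^*$ is empty. If $\omega=0$, the best completion of $\{h\}$ is found by sorting.

Otherwise, apply Lemma 7 to the items $i\ne h$ of weight at most $\omega$, with cardinality bound $K-1$ and

$$I=[0,1],\quad \ell_i=-c_i,\quad s_i=\frac{w_i}{K\omega},\quad \varphi(s)=r-c_h-\frac r{1+w_h+K\omega s},\quad \zeta=\varepsilon V_1.$$

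The objective equals $f(X\cup\{h\})$, and we may take $M=2rK^2\omega^2/(1+w_h)^3$.

For the correct guess, $X^*$ is tame. Also $W-w_i\ge\omega$ for all $i\in S^*$, so Lemma 6 gives $V^*\ge r\omega^2/D^2$. Since $D\le K(1+w_h)$,

$$M\le2K^4V^*\le2K^5V_1.$$

Skip every guess with $M>2K^5V_1$. Each of the $O(n^2)$ remaining guesses costs $O(n^{3/2}K^4/\sqrt\varepsilon)$ operations. The correct guess loses at most $\varepsilon V_1\le\varepsilon V^*$. This completes Theorem 2(1).

### 4.5 From pricing to FAIR

We recall the reduction of [1, Theorem 2] in order to track its dependence on $\varepsilon$. Assume $\varepsilon\le1/2$. The dual of FAIR minimizes $\rho+\delta\sum_{i\ne j}z_{ij}$ over $\rho,z\ge0$, subject to $\rho\ge f_z(S)$ for all assortments $S$. Here $f_z$ has the form (P), with

$$A_i=(r_i-a_i\bar z_i)w_i,\qquad c_i=b_i\bar z_i,\qquad \bar z_i=\sum_{j\ne i}(z_{ij}-z_{ji}).$$

If $A_i<0$, then $c_i\ge0$. Deleting all such items from a set cannot lower $f_z$, so we discard them. If $a=0$ and all $r_i=r$, then $A_i=rw_i$.

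We use the following form of the ellipsoid method [12]. Consider a system of rational inequalities, each of polynomial encoding length. If a violated inequality is supplied at every queried point, then after polynomially many queries the supplied inequalities are infeasible. The query lengths and the remaining work are polynomial.

Given $y$, apply this to the dual constraints together with $\rho+\delta\sum z_{ij}\le y$. At each point, check the explicit constraints first, and then the constraint of the set returned by Theorem 2(1). There are two cases.

- Some point passes these checks. Then $(\rho/(1-\varepsilon),z)$ is dual feasible, so $(1-\varepsilon)\mathrm{OPT}\le y$.
- The supplied inequalities are infeasible. By duality, FAIR restricted to the generated assortments has value greater than $y$.

We have $\mathrm{OPT}\le\max_ir_i$. By Cramer's rule for a basic optimal solution, a positive OPT is at least $2^{-N^{O(1)}}$. So $N^{O(1)}+O(\log(1/\varepsilon))$ bisection steps on $y$ give a family $\mathcal S$ of $(N+\log(1/\varepsilon))^{O(1)}$ nonempty assortments whose restricted value is at least $(1-2\varepsilon)\mathrm{OPT}$. All numbers used have length polynomial in $N$ and $\log(1/\varepsilon)$.

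Finally, compute a revenue-maximizing vertex of the polytope

$$\{(p,t)\in\mathbb R_{\ge0}^{\mathcal S}\times\mathbb R:\ |p|\le1,\ \ t\le O_i(p)\le t+\delta\text{ for all }i\}.$$

After rescaling $\varepsilon$, this proves Theorem 2(2).

A vertex has $|\mathcal S|+1$ linearly independent tight constraints. The two constraints for an item are parallel, so the item and mass constraints contribute at most $n+1$. Hence at least $|\mathcal S|-n$ coordinates of $p$ vanish. Conversely, if $K=1$, $\delta=0$, $a_i=0$ and $b_i=r_i=w_i=1$, every fair plan of positive revenue uses all $n$ singletons. This proves Theorem 2(3). ∎

## 5. Proof of Theorem 3

Both reductions start from Partition: given positive integers $\alpha_1,\dots,\alpha_k$ with sum $2H$, decide whether some subset sums to $H$. In both, the no-purchase weight and all prices are $1$.

**Part 1.** Take $n=2k$, $K=k$, $a_i=0$ and $b_i=1$. Set $\alpha_i=0$ for $i>k$, and put

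$$Z=(k+1)H+k,\qquad w_i=\frac{(k+1)\alpha_i+1}Z.$$

The weights sum to $2$. Reducing modulo $k+1$ shows that an assortment has weight $1$ exactly when $|S|=k$ and $\alpha(S)=H$.

In a fair plan, all items have the same display probability. This probability is at most $K/n=1/2$, so $\mathbb E\,w(S)\le1$. For every assortment, including the empty one,

$$R(S)=\frac{1+w(S)}4-\frac{(w(S)-1)^2}{4(1+w(S))}.$$

If a partition exists, pad one side to size $k$ with items $i>k$. Offer this set and its complement with probability $1/2$ each. This plan is fair and has revenue $1/2$.

If no partition exists, then $|w(S)-1|\ge1/Z$ and $1+w(S)\le3$ for every assortment. Hence

$$\mathrm{OPT}\le\frac12-\frac1{12Z^2}.$$

A $(1-\varepsilon)$-approximation with $\varepsilon=1/(12Z^2)$ distinguishes the two cases. In particular, FAIR is NP-hard.

Subset Sum with $k$ numbers and target $\tau$ reduces in the standard way to Partition with $O(k)$ numbers and $H=O(k\tau)$. A scheme with time $N^{O(1)}\varepsilon^{-1/2+\beta}$, where we may assume $\beta<1/2$, would therefore solve Subset Sum in time $k^{O(1)}\tau^{1-\beta}$. Abboud, Bringmann, Hermelin and Shabtay [13, Theorem 1] prove that, under SETH, for every $\beta>0$ there is $\beta'>0$ such that Subset Sum has no $O(\tau^{1-\beta}2^{\beta'k})$ algorithm. So no such scheme exists under SETH.

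**Part 2.** Give item $i\in[k]$ weight $\alpha_i/H$. Add an item $u$ of weight $1$ and an item $u'$ of weight $2$, and let $K=k+2$. Put $e_i=2$ for $i\in[k]$, $e_u=1$ and $e_{u'}=3$.

The first outcome function has $(a_i,b_i)=(0,e_i)$, and the second has $(a_i,b_i)=(e_i/w_i,0)$. Write $D=1+w(S)$. Fairness for both functions means that there are numbers $x,y$ with

$$\Pr(i\in S)=x/e_i,\qquad \mathbb E\big[\mathbf 1_{i\in S}/D\big]=y/e_i\qquad\text{for every item }i.$$

Put $\omega=w(S\cap[k])$, and define

$$\psi(S)=\omega\Big(\frac1D-1\Big)+\mathbf 1_{u\in S}\Big(3-\frac7D\Big)+\mathbf 1_{u'\in S}\Big(\frac{18}D-6\Big).$$

Since $w([k])=2$, every such plan satisfies

$$\mathbb E\psi=(y-x)+(3x-7y)+(6y-2x)=0.$$

Direct substitution gives:

| $S\cap\{u,u'\}$ | $D\psi(S)$ |
|---|---|
| $\emptyset$ | $-\omega^2$ |
| $\{u\}$ | $-(\omega-1)^2$ |
| $\{u'\}$ | $-\omega^2-8\omega$ |
| $\{u,u'\}$ | $-\omega^2-6\omega-1$ |

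Thus $\psi\le0$ everywhere, and so $\psi=0$ on the support of the plan. Positive revenue forces $x>0$, so some set in the support contains $u$. By the table, that set has $\omega=1$, which gives a partition.

Conversely, suppose $J\subseteq[k]$ has $\alpha(J)=H$. Offer $J\cup\{u\}$ and $([k]\setminus J)\cup\{u\}$ with probability $3/8$ each, and $\{u'\}$ with probability $1/4$. All three sets have $D=3$. Both fairness conditions hold, with $x=3/4$ and $y=1/4$, and the revenue is $2/3$. ∎
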